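\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\size}[1]{\|#1\|}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}

\title{Linear groups of quasi-polynomial subgroup growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every rational number $\alpha\ge 1$ and in every characteristic we
construct a finitely presented linear group whose subgroup growth has
strict type $n^{(\log n)^\alpha}$. Thus neither linear groups nor
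finitely presented groups have a gap between the growth type
$n^{\log n}$ and the fractionally exponential types.
\end{abstract}

\section{Introduction}\label{intr}

Let $\Gamma$ be a finitely generated group and $s_n(\Gamma)$ the number
of its subgroups of index at most $n$. For a profinite group only open
subgroups are counted. The subgroup growth of $\Gamma$ has
\textbf{strict type} $f$ if there are constants $a,b>0$ such that
$$
f(n)^a\le s_n(\Gamma)\le f(n)^b
$$
for all large $n$. Logarithms are to base 2, and $\N$ contains 0.

Arbitrary finitely generated groups realize essentially all growth types
up to $n^n$, by the work of Segal \cite{Se} and Pyber \cite{Py}. Linear
groups behave differently. If the subgroup growth of a finitely generated
linear group is not polynomial, then its type is at least
$n^{\log n/\log\log n}$ (see \cite{Lu}), and at least $n^{\log n}$ in
positive characteristic (see \cite{ANS}). Both bounds are attained by
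arithmetic groups. The next known examples are the finitely presented
metabelian groups of Segal and Shalev \cite{SS}, of the fractionally
exponential types $2^{n^{1/d}}$. It is a long-standing problem to find
which types occur in classes such as linear, finitely presented or
pro-$p$ groups (see \cite{LS}). As far as we know, no linear group and no
finitely presented group was known to have growth type above $n^{\log n}$
and below all the types $2^{n^\varepsilon}$. We show that this interval
is not a second gap.

\begin{theorem}\label{main}
Let $\alpha\ge 1$ be a rational number and let $k$ be $\Z$ or $\F_p$.
Then for some $d$ and $r$ there is a finitely presented subgroup of
$\GL_d(k[x_1,\ldots,x_r])$ whose subgroup growth has strict type
$n^{(\log n)^\alpha}$.
\end{theorem}

For pro-$p$ groups, Barnea and Schlage-Puchta \cite{BS} used extensions
of branch groups to realize the types between $n^{(\log n)^2}$ and $2^n$.
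They left open the range between $n^{\log n}$ and $n^{(\log n)^2}$. The
basic examples of linear pro-$p$ groups, the congruence subgroups of
$\SL_m(\F_p[[x_1,\ldots,x_r]])$, have type $n^{\log n}$ for every
$r\ge 1$ (see \cite{LSh}). Taking closures of our groups we obtain linear
pro-$p$ groups with all rational exponents, including those between 1
and 2.

\begin{theorem}\label{prop-main}
Let $\alpha\ge 1$ be a rational number and let $K$ be $\Z_p$ or $\F_p$.
Then for some $d$ there is a finitely generated closed pro-$p$ subgroup
of $\GL_d(K[[x,y]])$ whose subgroup growth has strict type
$n^{(\log n)^\alpha}$.
\end{theorem}

These theorems do not give the complete list of growth types of linear
groups. In particular, we do not know whether an irrational $\alpha$ can
occur.

Our groups are semidirect products $M\rtimes\prod_j\SL_m(A_j)$, where the
$A_j$ are polynomial rings in overlapping sets of variables and $M$ is
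the tensor product of the natural modules. In Section \ref{ideals} we
prove that a product of two additive subgroups of small index contains an
ideal of small index. In Section \ref{lw} we bound the index of an ideal
generated by ideals of the rings $A_j$; this is where the exponent
$\alpha$ appears. Section \ref{sl} collects what we need about $\SL_m$
over polynomial rings. In Section \ref{fp} we define the groups and show
that they are finitely presented. Their subgroups are counted in Section
\ref{final}.

\section{Ideals of finite index in polynomial rings}\label{ideals}

Throughout this section $A=\Z[t_1,\ldots,t_s]$. For a group $Y$ we put
$\size{Y}=\log|Y|$, which may be infinite. Our aim is the following
result. It is essential for us that the bound is linear in $\log n$.

\begin{theorem}\label{product}
Let $X$ be an $A$-module. Let $U\le A$ and $V,W\le X$ be additive
subgroups of index at most $n$ such that $uv\in W$ for all $u\in U$ and
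$v\in V$. Then there is an ideal $I$ of $A$ such that
$$
IX\subseteq W\quad\textrm{and}\quad \size{A/I}\le 2^{s+2}\log n .
$$
\end{theorem}

The proof uses an extension of scalars. For $h\ge 0$ let $\OO$ be the
localization of $\Z[y_1,\ldots,y_h]$ at the set of primitive polynomials.
By Gauss's lemma, every nonzero element of $\OO$ is a unit multiple of a
unique positive integer. So $\OO$ is a principal ideal domain whose
primes are the rational primes, and for every $N\ge 1$ the natural map
\begin{equation}\label{gauss}
(\Z/N\Z)[y_1,\ldots,y_h]\longrightarrow \OO/N\OO
\end{equation}
is injective. If $Y\cong\bigoplus_i\OO/c_i\OO$ is an $\OO$-module of
finite length, where the $c_i$ are positive integers, we put
$\size{Y}_\OO=\sum_i\log c_i$. For all other modules we put
$\size{Y}_\OO=\infty$. This function is additive on short exact
sequences. Since $\OO$ is flat over $\Z$, we have
$\size{Y\otimes\OO}_\OO=\size{Y}$ for every abelian group $Y$ of finite
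exponent. When $h=0$ we have $\OO=\Z$, and the two notions coincide.

Order the monomials $t^a$, $a\in\N^s$, first by degree and then
lexicographically. Let $I$ be an ideal of $\OO[t]=\OO[t_1,\ldots,t_s]$
which contains a positive integer. The leading coefficients of the
elements of $I$ with leading monomial $t^a$ form, together with 0, a
nonzero ideal of $\OO$. We denote by $c_I(a)$ the positive integer which
generates it.

\begin{lemma}\label{lead}
Let $I$ be an ideal of $\OO[t]$ containing a positive integer. Then
\begin{enumerate}
\item $\size{\OO[t]/I}_\OO=\sum_{a\in\N^s}\log c_I(a)$;
\item $\size{\OO[t]/I^2}_\OO\le 2^{s+1}\size{\OO[t]/I}_\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0,1,2,\ldots$ consider the submodule of $\OO[t]/I$ spanned by the
first $i$ monomials. These submodules form an exhaustive ascending chain
whose factors are the modules $\OO/c_I(a)\OO$. This gives the first
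statement.

Let $a\in\N^s$ and put $b=\lfloor a/2\rfloor$, coordinatewise. If
$f\in I$ has leading term $c_I(b)t^b$, then $t^{a-2b}f^2\in I^2$ has
leading term $c_I(b)^2t^a$. Hence $c_{I^2}(a)\le c_I(b)^2$. Each $b$
comes from exactly $2^s$ vectors $a$, so the second statement follows
from the first.
\end{proof}

The argument below is a version, for modules, of the classical fact that
all members of a linear space of bilinear forms vanish on the product of
the left and right kernels of a generic member (compare \cite{Fl}).

\begin{proof}[Proof of Theorem \ref{product}]
Let $N$ be the exponent of $X/W$. Choose additive maps
$f_1,\ldots,f_h\colon X\to\Z/N\Z$ whose kernels intersect in $W$, and put
$$
I=\{a\in A\mid f_i(aX)=0 \textrm{ for } i=1,\ldots,h\}.
$$
This is an ideal containing $N$, and $IX\subseteq W$. We have to bound
its index.

Let $\OO$ be as above, with this value of $h$. Then $X_\OO=X\otimes\OO$
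is a module over $A\otimes\OO=\OO[t]$. Extend each $f_i$ to an
$\OO$-linear map $X_\OO\to\OO/N\OO$, and put
$$
F=\sum_{i=1}^h y_if_i,\qquad \fa=\{a\in\OO[t]\mid F(aX_\OO)=0\}.
$$
The ideal $\fa$ contains $N$. It is the kernel of the $\OO$-linear map
$$
\OO[t]\to\Hom_\OO(X_\OO,\OO/N\OO),\qquad a\mapsto (x\mapsto F(ax)).
$$
This map sends $U\otimes\OO$ into the submodule
$Y=\Hom_\OO((X/V)\otimes\OO,\OO/N\OO)$, and $\size{Y}_\OO\le\size{X/V}$.
Therefore
\begin{equation}\label{rank}
\size{\OO[t]/\fa}_\OO\le\size{A/U}+\size{X/V}\le 2\log n .
\end{equation}

The derivation $\partial_i=\partial/\partial y_i$ acts on $\OO$ and on
$\OO/N\OO$. It also acts on $A\otimes\OO$ and $X\otimes\OO$ through the
second factor. For $z\in X_\OO$ we have
$$
\partial_i(F(z))=f_i(z)+F(\partial_iz).
$$
Take $z=abx$, where $a,b\in\fa$ and $x\in X$. Both $z$ and
$\partial_iz=b(\partial_ia)x+a(\partial_ib)x$ lie in $\fa X_\OO$, on
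which $F$ vanishes. Hence $f_i(abx)=0$. Thus $f_i(cx)=0$ for all
$c\in\fa^2$, all $x\in X$ and all $i$.

We claim that $\fa^2\subseteq I\otimes\OO$. Let $c\in\fa^2$. After
multiplying by a unit of $\OO$ we may write $c=\sum_\beta c_\beta y^\beta$
with $c_\beta\in A$. Then $\sum_\beta f_i(c_\beta x)y^\beta=0$ in
$\OO/N\OO$ for all $x\in X$ and all $i$. Since the map (\ref{gauss}) is
injective, every $c_\beta$ lies in $I$. This proves the claim. Now Lemma
\ref{lead} and (\ref{rank}) give
$$
\size{A/I}=\size{(A/I)\otimes\OO}_\OO\le\size{\OO[t]/\fa^2}_\OO
\le 2^{s+2}\log n ,
$$
as required.
\end{proof}

For the number of ideals a crude estimate will be enough.

\begin{lemma}\label{count}
For every $L\ge 0$ the ring $A$ has at most $2^{sL^2+3L}$ ideals $I$ with
$\size{A/I}\le L$.
\end{lemma}

\begin{proof}
The ideal $I$ is determined by the abelian group $A/I$, its element $1$,
and the $s$ endomorphisms given by multiplication by $t_1,\ldots,t_s$. Up
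to isomorphism there are at most $2^{2L}$ abelian groups of order at most
$2^L$. Each of them is generated by at most $L$ elements, and so has at
most $2^{L^2}$ endomorphisms.
\end{proof}

\section{An application of the Loomis-Whitney inequality}\label{lw}

From now on we fix integers $r\ge s\ge 1$ and put $\alpha=r/s$. For
$j=1,\ldots,r$ let
$$
S_j=\{j,j+1,\ldots,j+s-1\}\subseteq\{1,\ldots,r\},
$$
where the indices are read modulo $r$. Every index lies in $S_j$ for
exactly $s$ values of $j$. Let $\pi_j\colon\N^r\to\N^{S_j}$ be the
projection. We use the following form of the inequality of Loomis and
Whitney \cite{LW}, which is a special case of Finner's inequality
\cite{Fi}.

\begin{lemma}\label{finner}
Let $f_j\colon\N^{S_j}\to[0,\infty)$, $j=1,\ldots,r$, be functions with
finite support. Then
$$
\sum_{a\in\N^r}\ \prod_{j=1}^r f_j(\pi_ja)^{1/s}\le
\prod_{j=1}^r\Bigl(\sum_{b\in\N^{S_j}}f_j(b)\Bigr)^{1/s}.
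$$
\end{lemma}

\begin{proof}
For $0\le i\le r$ let $f_j^{(i)}$ be the result of summing $f_j$ over the
variables $a_l$ with $l\in S_j$ and $l\le i$. The variable $a_i$ occurs
in exactly $s$ of the functions $f_j^{(i-1)}$. So H\"older's inequality
gives
$$
\sum_{a_i\in\N}\ \prod_j\bigl(f_j^{(i-1)}\bigr)^{1/s}\le
\prod_j\bigl(f_j^{(i)}\bigr)^{1/s}.
$$
Apply this for $i=1,\ldots,r$ in turn.
\end{proof}

\begin{prop}\label{sum}
Let $R=\Z[x_1,\ldots,x_r]$ and $A_j=\Z[x_i\mid i\in S_j]$. For each $j$
let $I_j$ be an ideal of $A_j$ with $\size{A_j/I_j}\le L$, and put
$J=\sum_jI_jR$. Then $\size{R/J}\le L^\alpha$.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{lead} with $\OO=\Z$. The monomials of
$A_j$ are given the order induced from $R$. Put $f_j=\log c_{I_j}$. By
Lemma \ref{lead}, $f_j$ has finite support and its sum is at most $L$.

Let $a\in\N^r$. Take an element of $I_j$ with leading term
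$c_{I_j}(\pi_ja)x^{\pi_ja}$ and multiply it by
$\prod_{i\notin S_j}x_i^{a_i}$. This shows that
$c_J(a)\le c_{I_j}(\pi_ja)$. The number $\mu=\min_jf_j(\pi_ja)$ is either
0 or at least 1. Hence
$$
\log c_J(a)\le\mu\le\mu^{r/s}\le\prod_{j=1}^r f_j(\pi_ja)^{1/s}.
$$
Now sum over $a$ and apply Lemmas \ref{lead} and \ref{finner}.
\end{proof}

\section{Some results about $\SL_m$ over polynomial rings}\label{sl}

Let $k$ be $\Z$ or $\F_p$, let $A=k[t_1,\ldots,t_s]$, and let $m\ge 3$.
We write $e_1,\ldots,e_m$ for the standard basis of the module $A^m$ of
columns and $e_{il}(a)$ for the elementary matrices. If $I$ is an ideal
of $A$, then $E_m(A,I)$ is the normal subgroup of $\SL_m(A)$ generated by
all $e_{il}(a)$ with $a\in I$. The following facts are known.

\begin{theorem}\label{known}
With this notation the following hold.
\begin{enumerate}
\item (Suslin \cite{Su}) The group $\SL_m(A)$ is generated by elementary
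matrices. Hence it is finitely generated.
\item (Tits \cite{Ti}) The subgroup generated by all $e_{il}(a)$ with
$a\in I$ contains $E_m(A,I^2)$.
\item (Kassabov and Nikolov \cite[Section 1]{KN}) There is
$\nu=\nu(m,s)$ such that, for every ideal $I$ of finite index, each
element of $\SL_m(A)/E_m(A,I)$ is a product of at most $\nu$ images of
elementary matrices. In particular, this group has order at most
$(m^2|A/I|)^\nu$.
\item If $m\ge s+4$, then $\SL_m(A)$ is finitely presented.
\end{enumerate}
\end{theorem}

The last statement combines several results. The Steinberg group
$\St_m(A)$ is finitely presented for $m\ge 4$ (see \cite{KM}), and it
maps onto $\SL_m(A)$ by the first statement. The stable rank of $A$ is at
most $s+2$ (see \cite{Ba}), so for $m\ge s+4$ the kernel is the stable
group $K_2(A)$ (see \cite{vdK,ST}). By \cite{Qu} this group is $K_2(k)$,
which has order at most 2.

With the help of Theorem \ref{product} we can bound the level of a
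subgroup polynomially in its index. For arithmetic groups, bounds of this
kind go back to Lubotzky \cite{Lu}; see also \cite{ANS}.

\begin{prop}\label{level}
Let $A=\Z[t_1,\ldots,t_s]$ and $m\ge 3$. Every subgroup $H$ of index at
most $n$ in $\SL_m(A)$ contains $E_m(A,I)$ for some ideal $I$ with
$\size{A/I}\le 2^{2s+3}m^2\log n$.
\end{prop}

\begin{proof}
For $i\ne l$ the additive subgroup
$U_{il}=\{a\in A\mid e_{il}(a)\in H\}$ has index at most $n$ in $A$. If
$h\notin\{i,l\}$, then $[e_{ih}(a),e_{hl}(b)]=e_{il}(ab)$, and so
$U_{ih}U_{hl}\subseteq U_{il}$. By Theorem \ref{product}, applied to
$X=A$, the subgroup $U_{il}$ contains an ideal $I_{il}$ with
$\size{A/I_{il}}\le 2^{s+2}\log n$. Let $I$ be the square of the
intersection of these ideals. Then $H$ contains $E_m(A,I)$ by Theorem
\ref{known}(2), and the bound follows from Lemma \ref{lead}(2).
\end{proof}

In the rest of this section $k$ is again $\Z$ or $\F_p$. We put $q=s+2$
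and assume that $m\ge q+2$. Since the stable rank of $A$ is at most $q$,
the following holds.
\begin{itemize}
\item[$(*)$] Given a unimodular column of length greater than $q$, one
can add linear combinations of the remaining coordinates to the first $q$
coordinates in such a way that these $q$ coordinates generate the unit
ideal.
\end{itemize}

A pair $(u,w)$ of vectors in $A^m$ will be called \textbf{split} if the
corresponding linear map $A^2\to A^m$ has a left inverse. In that case
$(w,u)$ and $(u\pm w,w)$ are also split. We note two criteria.
\begin{itemize}
\item[(a)] The pair $(e_1,w)$ is split if and only if the last $m-1$
coordinates of $w$ generate the unit ideal.
\item[(b)] Suppose that $w$ is unimodular and that, for some set $T$ of
indices, the coordinates of $w$ in $T$ are zero while those of $u$
generate the unit ideal. Then $(u,w)$ is split.
\end{itemize}
For (b), choose linear forms $\lambda$ and $\mu$ with
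$\lambda(u)=\mu(w)=1$ and with $\lambda$ supported on $T$. Then
$(\lambda,\mu-\mu(u)\lambda)$ is a left inverse.

By $(*)$, the group $\SL_l(A)$ is transitive on unimodular columns of
length $l$ whenever $l>q$: once the first $q$ coordinates generate the
unit ideal, we can make the last coordinate equal to 1 and clear the
others. The stabilizer of $e_1$ in $\SL_m(A)$ is
$A^{m-1}\rtimes\SL_{m-1}(A)$. It is finitely generated, and by (a) it is
transitive on the vectors $w$ for which $(e_1,w)$ is split. Thus
$\SL_m(A)$ is transitive on split pairs.

\begin{lemma}\label{symbols}
Let $Y$ be the abelian group with a generator $[u]$ for each unimodular
$u\in A^m$ and a relation $[u+w]=[u]+[w]$ for each split pair $(u,w)$.
Then $[u]\mapsto u$ defines an isomorphism $Y\to A^m$.
\end{lemma}

\begin{proof}
Let $i,l,h$ be distinct indices, let $a\in A$, and let $u$ be a vector
with $u_h=1$. By (b), the pairs $(u,e_l+ae_i)$ and $(u+ae_i,e_l)$ are
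split. They have the same sum, whence
\begin{equation}\label{shift}
[u+ae_i]-[u]=[e_l+ae_i]-[e_l].
\end{equation}
Taking $u=e_h$ we see that the right hand side does not depend on
$l\ne i$. Denote it by $\epsilon_i(a)$. Taking $u=e_h+be_i$ we see that
$\epsilon_i$ is additive. Define $\epsilon\colon A^m\to Y$ by
$\epsilon(z)=\sum_i\epsilon_i(z_i)$. Repeated use of (\ref{shift}) gives
$$
\epsilon(z)=[e_h+z]-[e_h]\quad\textrm{whenever } z_h=0 .
$$

The group $\SL_m(A)$ acts on $Y$. Let $g$ be an elementary matrix and let
$z=ae_i$. Since $m\ge 4$, there is an index $h$ different from $i$ and
from the two indices of $g$. Then $ge_h=e_h$ and $z_h=(gz)_h=0$, so
$g\epsilon(z)=\epsilon(gz)$. By Theorem \ref{known}(1), the map
$\epsilon$ is $\SL_m(A)$-equivariant. Its image contains
$\epsilon(e_1)=[e_2+e_1]-[e_2]=[e_1]$, so $\epsilon$ is surjective by
transitivity. Finally, the composite $A^m\to Y\to A^m$ is the identity.
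\end{proof}

\section{A family of finitely presented linear groups}\label{fp}

We keep the notation $r$, $s$, $S_j$ of Section \ref{lw}, and put
$q=s+2$ and $m=s+4$. Let $k$ be $\Z$ or $\F_p$, and define
$$
R=k[x_1,\ldots,x_r],\qquad A_j=k[x_i\mid i\in S_j],\qquad
\Delta_j=\SL_m(A_j).
$$
Let $M=R^m\otimes_R\cdots\otimes_RR^m$, with $r$ factors. It is a free
$R$-module with basis $e_\bi=e_{i_1}\otimes\cdots\otimes e_{i_r}$, where
$\bi\in\{1,\ldots,m\}^r$. Let $\Delta_j$ act on the $j$th factor of $M$,
and put
$$
\Delta=\Delta_1\times\cdots\times\Delta_r,\qquad
\Gamma=\Gamma(k)=M\rtimes\Delta .
$$
The affine action on $M$ gives a representation of $\Gamma$ of degree
$m^r+1$ over $R$. Its direct sum with the natural representations of the
groups $\Delta_j$ is faithful. In this way we regard $\Gamma$ as a
subgroup of $\GL_d(R)$, where $d=m^r+rm+1$.

\begin{theorem}\label{presented}
The group $\Gamma$ is finitely presented.
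\end{theorem}

\begin{proof}
By Theorem \ref{known}(4), the group $\Delta$ is finitely presented. Let
$P\le\Delta$ be the product of the stabilizers of $e_1$ in the groups
$\Delta_j$. Since $P$ is finitely generated, we get a finitely presented
group by adjoining to $\Delta$ a generator $v$ which commutes with $P$.
If $u_j\in A_j^m$, $j=1,\ldots,r$, are unimodular, choose
$g=(g_j)\in\Delta$ with $g_je_1=u_j$ and put
$$
v(u_1,\ldots,u_r)=gvg^{-1}.
$$
This element does not depend on the choice of $g$. We impose $r+1$ more
relations. The first says that $v$ commutes with $v(e_2,\ldots,e_2)$. The
others are
$$
v(e_1,\ldots,e_1+e_2,\ldots,e_1)=v\cdot v(e_1,\ldots,e_2,\ldots,e_1),
$$
one for each position of the exceptional entry. Call the resulting
finitely presented group $\widetilde\Gamma$, and let $\widetilde M$ be
the normal closure of $v$ in it. Then
$\widetilde\Gamma=\widetilde M\rtimes\Delta$, and
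$v\mapsto e_1\otimes\cdots\otimes e_1$ defines a homomorphism
$\psi\colon\widetilde\Gamma\to\Gamma$ which is the identity on $\Delta$.

Each $\Delta_j$ is transitive on split pairs. So conjugating the
relations we obtain the following.
\begin{itemize}
\item[(i)] The elements $v(u_1,\ldots,u_r)$ and $v(w_1,\ldots,w_r)$
commute if all the pairs $(u_j,w_j)$ are split.
\item[(ii)] If $(u,w)$ is split, then
$v(\ldots,u+w,\ldots)=v(\ldots,u,\ldots)\,v(\ldots,w,\ldots)$, where the
other entries are arbitrary and are the same in the three terms.
\end{itemize}

Let us show that $\widetilde M$ is abelian. It is enough to check that
$v$ commutes with every $v(u_1,\ldots,u_r)$. The operations in $(*)$ fix
$e_1$. So, after conjugating by an element of $P$, we may assume that the
first $q$ coordinates of each $u_j$ generate the unit ideal. Let $a_j$ be
the $(q+2)$th coordinate of $u_j$, and put
$$
w_j=e_{q+1}+(a_j-1)e_{q+2},\qquad w_j'=u_j-w_j .
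$$
By (b), the pair $(u_j,w_j)$ is split, and hence so is $(w_j',w_j)$. By
(ii), the element $v(u_1,\ldots,u_r)$ is a product of $2^r$ elements
$v(z_1,\ldots,z_r)$ with $z_j\in\{w_j,w_j'\}$. The $(q+1)$th coordinate
of $w_j$ and the $(q+2)$th coordinate of $w_j'$ are equal to 1. So all
the pairs $(e_1,z_j)$ are split by (a). By (i), each of the $2^r$ factors
commutes with $v$.

Put $B=A_1\otimes_\Z\cdots\otimes_\Z A_r$ and
$$
T=A_1^m\otimes_\Z\cdots\otimes_\Z A_r^m=B^{m^r}.
$$
By (ii) and Lemma \ref{symbols}, there is a surjective homomorphism of
$\Z\Delta$-modules $\theta\colon T\to\widetilde M$ which sends
$u_1\otimes\cdots\otimes u_r$ to $v(u_1,\ldots,u_r)$ whenever the $u_j$
are unimodular. The composite $\psi\theta$ is the natural map $T\to M$.
It is surjective with kernel $\fd T$, where $\fd$ is the kernel of the
multiplication map $B\to R$. Hence $\psi$ is surjective with kernel
$\theta(\fd T)$.

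The additive span of $\Delta_j$ is the full ring of $m\times m$ matrices
over $A_j$. So every $\Z\Delta$-submodule of $T$ is a $B$-submodule. As
$B$ is Noetherian, $\fd T$ is a finitely generated $\Z\Delta$-module.
Therefore the kernel of $\psi$ is the normal closure of a finite set, and
$\Gamma$ is finitely presented.
\end{proof}

\section{Subgroup growth}\label{final}

We now prove Theorems \ref{main} and \ref{prop-main}. The letters
$c_1,c_2,\ldots$ denote positive constants which depend only on $r$, $s$
and $p$. We begin with the upper bound.

\begin{prop}\label{upper}
For all $n\ge 2$ we have $\log s_n(\Gamma)\le c_1(\log n)^{1+\alpha}$.
\end{prop}

\begin{proof}
By Theorem \ref{known}(1), the group $\Gamma(\F_p)$ is a quotient of
$\Gamma(\Z)$. So we may assume that $k=\Z$. Let $H$ be a subgroup of
index at most $n$ in $\Gamma$. For every multi-index $\bi$ the additive
subgroup
$$
V_\bi=\{a\in R\mid ae_\bi\in H\}
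$$
has index at most $n$ in $R$.

Fix $j$ and $\bi$. Choose $l\ne i_j$, and let $\bi'$ be obtained from
$\bi$ by replacing its $j$th entry by $l$. Let $U$ be the set of those
$u\in A_j$ for which the element $e_{i_jl}(u)$ of $\Delta_j$ lies in $H$.
It is a subgroup of index at most $n$ in $A_j$. We have
$$
e_{i_jl}(u)(ae_{\bi'})-ae_{\bi'}=uae_\bi ,
$$
and so $UV_{\bi'}\subseteq V_\bi$. Apply Theorem \ref{product} to the
$A_j$-module $R$. It gives an ideal $I_{j,\bi}$ of $A_j$ such that
$I_{j,\bi}R\subseteq V_\bi$ and $\size{A_j/I_{j,\bi}}\le 2^{s+2}\log n$.

Let $I_j$ be the intersection of the $m^r$ ideals $I_{j,\bi}$ and of the
ideal which Proposition \ref{level} provides for $H\cap\Delta_j$. Then
\begin{equation}\label{small}
\size{A_j/I_j}\le c_2\log n\qquad (j=1,\ldots,r).
\end{equation}
Put $J=\sum_jI_jR$. The subgroup $H$ contains
$$
N=JM\rtimes\prod_{j=1}^rE_m(A_j,I_j).
$$
Each $E_m(A_j,I_j)$ acts trivially on $\bar M=M/JM$, so $N$ is normal in
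$\Gamma$. We have $\Gamma/N=\bar M\rtimes\bar\Delta$, where
$\bar\Delta=\prod_j\Delta_j/E_m(A_j,I_j)$. Theorem \ref{known}(3) and
Proposition \ref{sum} give
$$
\size{\bar\Delta}\le c_3\log n,\qquad
\size{\bar M}\le m^r(c_2\log n)^\alpha .
$$
In particular, $\size{\Gamma/N}\le c_4(\log n)^\alpha$.

Now we count. By (\ref{small}) and Lemma \ref{count}, there are at most
$2^{c_5(\log n)^2}$ possibilities for $(I_1,\ldots,I_r)$, and hence for
$N$. Fix one of them, and put $\bar H=H/N$. The subgroup
$\bar H\cap\bar M$ has index at most $n$ in the abelian group $\bar M$.
So it is the intersection of the kernels of at most $\log n$ characters
of $\bar M$, and there are at most $|\bar M|^{\log n}$ possibilities for
it. The image of $\bar H$ in $\bar\Delta$ is generated by at most
$c_3\log n$ elements. So $\bar H$ is generated by $\bar H\cap\bar M$ and
at most $c_3\log n$ further elements of $\Gamma/N$. Altogether,
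$$
\log s_n(\Gamma)\le c_5(\log n)^2+(1+c_3)c_4(\log n)^{1+\alpha}.
$$
Since $\alpha\ge 1$, the proposition follows.
\end{proof}

We prove the lower bound for the discrete and the pro-$p$ groups at the
same time. If $k=\Z$, let $p$ be any prime and put $K=\Z_p$. If $k=\F_p$,
put $K=\F_p$. Let $\overline\Gamma$ be the closure of $\Gamma$ in
$\GL_d(K[[x_1,\ldots,x_r]])$, and let $G$ be the kernel of the reduction
map $\overline\Gamma\to\GL_d(\F_p)$. Then $G$ is an open subgroup of
$\overline\Gamma$, and it is a finitely generated pro-$p$ group.

\begin{prop}\label{lower}
For all large $n$, both $\log s_n(\Gamma)$ and $\log s_n(G)$ are at least
$c_6(\log n)^{1+\alpha}$.
\end{prop}

\begin{proof}
Let $b\ge 2$ be an integer. Consider the ideals $\m=(p,x_1,\ldots,x_r)$
and $J=(p,x_1^b,\ldots,x_r^b)$ of $R$. Let $Q$ be the image of $\Gamma$
in the finite group $\GL_d(R/J)$. It is also the image of
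$\overline\Gamma$. The image of $A_j$ in $R/J$ has dimension $b^s$ over
$\F_p$. So the image of $\Delta$ in $Q$ has order at most $p^{rm^2b^s}$.

The translations by elements of $\m M$ belong to both $\Gamma$ and $G$.
Their image in $Q$ is the elementary abelian group $C=\m M/JM$, of rank
$$
\rho=m^r(b^r-1)\ge 2b^r .
$$
Its index in $Q$ is at most $p^{m^r+rm^2b^s}\le p^{c_7b^s}$. The number
of subgroups of index $p^{b^s}$ in $C$ is at least
$$
p^{b^s(\rho-b^s)}\ge p^{b^{r+s}} .
$$
Taking preimages, we see that $\Gamma$ and $G$ each have at least
$p^{b^{r+s}}$ subgroups of index at most $p^{(c_7+1)b^s}$. In $G$ these
subgroups are open.

Given a large $n$, let $b$ be the largest integer with
$p^{(c_7+1)b^s}\le n$. Then $b^s\ge c_8\log n$. Since
$b^{r+s}=(b^s)^{1+\alpha}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\alpha=r/s$. The group $\Gamma(k)$ is a subgroup of
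$\GL_d(k[x_1,\ldots,x_r])$, and it is finitely presented by Theorem
\ref{presented}. By Propositions \ref{upper} and \ref{lower}, its
subgroup growth has strict type
$2^{(\log n)^{1+\alpha}}=n^{(\log n)^\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop-main}]
Let $e=|\overline\Gamma:G|$. An open subgroup of $\overline\Gamma$ is
determined by its intersection with the dense subgroup $\Gamma$. Hence
$s_n(G)\le s_{en}(\Gamma)$. By Propositions \ref{upper} and \ref{lower},
the subgroup growth of $G$ has strict type $n^{(\log n)^\alpha}$.

It remains to reduce the number of variables, and there is nothing to do
if $r\le 2$. Let $r>2$. By a theorem of Jaikin-Zapirain
\cite[Theorem 2.1]{Ja}, a finitely generated pro-$p$ group which embeds
as a closed subgroup of a general linear group over
$K[[x_1,\ldots,x_r]]$ has such an embedding over $K[[x,y]]$ as well. This
applies to $G$.
\end{proof}

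\end{document}
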